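\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Nt}{\widetilde{\mathbb{N}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\uK}{\underline{K}}
\newcommand{\Ad}{\operatorname{Ad}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Tight $C^{*}$-algebras over $\Nt$]{A short proof of the classification of tight $C^{*}$-algebras over the one-point compactification of $\N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

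\begin{abstract}
We give a short proof of the strong classification, due to Gabe and Ruiz, of $C^{*}$-algebras with primitive ideal space $\Nt=\N\cup\{\infty\}$ whose fibers are AF-algebras or Kirchberg algebras in the bootstrap class. The only classification results it uses are those for simple $C^{*}$-algebras. One argument covers the stable and the unital case, and $K$-theory with and without coefficients. It also classifies the algebras that are neither stable nor unital.
\end{abstract}

\maketitle

\section{Introduction}

A $C^{*}$-algebra with Hausdorff primitive ideal space is the section algebra of a continuous field of simple $C^{*}$-algebras. When $K$-theory classifies the fibers, the remaining problem is to choose isomorphisms between the fibers that fit together continuously. Over zero-dimensional spaces, Marius Dadarlat and Cornel Pasnicu \cite{DP} classified the fields of Kirchberg algebras in the bootstrap class by decomposing them as inductive limits. James Gabe and Efren Ruiz \cite{GR} allowed a mixture of AF and Kirchberg fibers over $\Nt=\N\cup\{\infty\}$, the one-point compactification of $\N$. For stable and for unital algebras, they lifted isomorphisms of ordered ideal-related $K$-theory with coefficients to $*$-isomorphisms \cite[Theorem~5.2]{GR}. They also showed that the coefficients can be dropped if the fiber at $\infty$ has torsion-free $K$-theory \cite[Theorem~7.1]{GR}.

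Their proof starts from the universal multicoefficient theorem for equivariant $E$-theory \cite{DM}. If the fiber at $\infty$ is AF, it continues with existence and uniqueness theorems for equivariant $*$-homomorphisms and two approximate intertwinings. If that fiber is purely infinite, it appeals to Kirchberg's classification of non-simple purely infinite algebras \cite{Kir}, of which Gabe has since given a new proof \cite{Gab24}. The unital case needs a further reduction, and dropping the coefficients needs a new universal coefficient theorem.

In this paper, we prove both results (Theorem~\ref{t:class}) without any of these tools. We choose isomorphisms between the fibers independently of one another, and use those over $\N$ to place both algebras between $\bigoplus\fC_n$ and $\prod\fC_n$, for a single sequence of simple algebras $\fC_n$. The two fibers at $\infty$ then lie in $\prod\fC_n/\bigoplus\fC_n$, and $K$-theory shows that the chosen isomorphism between them is approximately implemented by sequences of unitaries. By a diagonal argument, one sequence $u$ implements it exactly. Then $\Ad u$ is the required isomorphism. It induces the prescribed map on the invariant because a $K$-theory class over $\Nt$ is determined by its values in the fibers.

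Several ingredients are borrowed. The description by sequences, the correction of fiber maps by unitaries, and the finite dimensional step (Lemma~\ref{l:fd}) are adapted from \cite[Lemmas~2.6, 4.4 and~4.6]{GR}. There they produce maps on subalgebras with a finite dimensional fiber at $\infty$. Lemma~\ref{l:product} is a familiar computation of the $K$-theory of a product (compare \cite{GL,DE}), Theorem~\ref{t:uniq} is a special case of known uniqueness theorems (see \cite{Gab24}), and the diagonal argument is the usual one for sequence algebras (see \cite[Section~6.2]{Ror}). We include proofs of all of them. Our contribution is to show that they suffice. The universal coefficient theorem of \cite{GR}, which has its own interest, is neither used nor reproved.

The argument hardly uses stability or units, so it also gives a classification without these hypotheses (Corollary~\ref{c:general}). For graph $C^{*}$-algebras, Theorem~\ref{t:graph} answers the question about non-stable classification asked at the end of \cite{GR}.

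\section{Preliminaries}

In this section, we describe tight $C^{*}$-algebras over $\Nt$ and their invariants by means of sequences, and we state the results on simple $C^{*}$-algebras that we use.

AF-algebras are separable. Kirchberg algebras are the purely infinite simple $C^{*}$-algebras that are separable and nuclear, and $\mathcal N$ is the bootstrap class of \cite{RS}. ``Almost all $n$'' means all but finitely many $n\in\N$.

\subsection{$C^{*}$-algebras over $\Nt$}
For a sequence of $C^{*}$-algebras $\fC_n$, let $\ell^\infty(\{\fC_n\})$ be the algebra of bounded sequences and $c_0(\{\fC_n\})$ the ideal of null sequences. Let $q_\infty(\{\fC_n\})$ be the quotient and $\rho$ the quotient map. A $*$-homomorphism from a finite dimensional $C^{*}$-algebra to $q_\infty(\{\fC_n\})$ lifts to $\ell^\infty(\{\fC_n\})$. In particular projections lift, and so do unitaries when the $\fC_n$ are unital (see \cite{Lor}).

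A \emph{tight $C^{*}$-algebra over $\Nt$} is a $C^{*}$-algebra $\fA$ with a given homeomorphism $\mathrm{Prim}(\fA)\cong\Nt$. Its \emph{fiber} $\fA(n)$ at $n\in\Nt$ is the quotient by the corresponding primitive ideal, and it is simple. We write $a_n$ for the image of $a\in\fA$ in $\fA(n)$. A $*$-isomorphism between two such algebras is \emph{$\Nt$-equivariant} if it preserves the labeling of the primitive ideals.

Since $\Nt$ is Hausdorff, the function $n\mapsto\|a_n\|$ is continuous \cite[3.3.9]{Dix}. Thus
\begin{equation}\label{e:norm}
\|a_\infty\|=\lim_{n\to\infty}\|a_n\|\qquad\text{and}\qquad\|a\|=\sup_{n\in\N}\|a_n\|.
\end{equation}
Also, $\fA(n)$ is a direct summand of $\fA$ for $n\in\N$. We may therefore regard $\fA$ as a subalgebra of $\ell^\infty(\{\fA(n)\})$ containing $c_0(\{\fA(n)\})$, with
\begin{equation}\label{e:preimage}
\fA(\infty)=\rho(\fA)\qquad\text{and}\qquad\fA=\rho^{-1}(\fA(\infty)).
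\end{equation}

\begin{defin}
If $\fA(\infty)$ is unital, lift its unit to a projection $p\in\fA$, and let $S(\fA)$ be the set of $n\in\N$ such that $p_n$ is a unit for $\fA(n)$. Otherwise, let $S(\fA)=\emptyset$. We consider $S(\fA)$ modulo finite sets, so that it does not depend on $p$.
\end{defin}

This notation lets us treat the two cases of the theorem together: $S(\fA)=\emptyset$ if $\fA$ is stable, and $S(\fA)=\N$ if $\fA$ is unital.

\subsection{Invariants}
The total $K$-theory $\uK(\fA)$ is the direct sum of $K_*(\fA)$ and the groups $K_*(\fA;\Z_m)$, $m\geq2$. It is a graded module over the ring $\Lambda$ of Bockstein operations \cite{DL}. (Restricting $m$ to prime powers, as in \cite{DM,GR}, gives an equivalent invariant.) There are natural exact sequences
\begin{equation}\label{e:bock}
K_i(\fA)\xrightarrow{\ m\ }K_i(\fA)\to K_i(\fA;\Z_m)\to K_{1-i}(\fA)\xrightarrow{\ m\ }K_{1-i}(\fA).
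\end{equation}
If $K_*(\fA)$ is torsion-free, then the second arrow is onto. In that case a $\Lambda$-homomorphism defined on $\uK(\fA)$ is determined by its restriction to $K_*(\fA)$.

Throughout, $H$ denotes either $K_*$ or $\uK$. Maps between these groups are graded, and are $\Lambda$-linear when $H=\uK$. The functor $H$ preserves finite direct sums and inductive limits. The inclusion of a full corner induces an isomorphism on $H$, and conjugation by a unitary multiplier induces the identity.

\begin{lemma}\label{l:fibers}
Let $\fE$ be a $C^{*}$-algebra with $c_0(\{\fC_n\})\subseteq\fE\subseteq\ell^\infty(\{\fC_n\})$. For $x\in H(\fE)$, let $x_n\in H(\fC_n)$ and $x_\infty\in H(\rho(\fE))$ be its images. Then
\[
0\to\bigoplus_{n\in\N}H(\fC_n)\to H(\fE)\to H(\rho(\fE))\to0
\]
is exact. In particular, if $x_\infty=0$, then $x_n=0$ for almost all $n$, and if $x_n=0$ for all $n\in\Nt$, then $x=0$.
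\end{lemma}

\begin{proof}
Write $\fE=\fC_1\oplus\dots\oplus\fC_N\oplus\fE_N$. Then $\rho(\fE)$ is the inductive limit of the quotients $\fE_N$. Now take the limit of the split exact sequences $0\to\bigoplus_{n\leq N}H(\fC_n)\to H(\fE)\to H(\fE_N)\to0$.
\end{proof}

Let $\fA$ and $\fB$ be tight over $\Nt$. Cutting down by clopen subsets of $\Nt$ makes $K_*(\fA)$ a $C(\Nt,\Z)$-module and $\uK(\fA)$ a $C(\Nt,\Lambda)$-module, where the functions are locally constant. These modules are the \emph{ideal-related $K$-theory} of $\fA$, without and with coefficients. A module isomorphism $\gamma\colon H(\fA)\to H(\fB)$ commutes with cutting down by $\{n\}$ for each $n\in\N$. By Lemma~\ref{l:fibers}, it therefore induces isomorphisms $\gamma_n\colon H(\fA(n))\to H(\fB(n))$ such that
\begin{equation}\label{e:gamma}
\gamma(x)_n=\gamma_n(x_n)\qquad\text{for all }x\in H(\fA)\text{ and }n\in\Nt.
\end{equation}

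\subsection{Simple $C^{*}$-algebras}
We use the following standard facts (see also \cite[Section~4.1]{Ror}).
\begin{itemize}
\item[(F1)] Let $\fC$ be purely infinite and simple. Every element of $K_0(\fC)$ is the class of a non-zero projection in $\fC$, unique up to Murray--von Neumann equivalence. If $\fC$ is unital, then $K_1(\fC)=U(\fC)/U_0(\fC)$ \cite{Cun}, and the unitaries with finite spectrum are dense in $U_0(\fC)$ \cite{Phi94}.

\item[(F2)] A unital $C^{*}$-algebra other than $\C$ is purely infinite and simple if and only if, for each positive $a$ of norm one, there is an $x$ with $\|x\|<2$ and $x^*ax=1$. Hence this property passes to ultraproducts, and to some separable unital subalgebra containing any given countable set.

\item[(F3)] A Kirchberg algebra is unital or stable, and it has an increasing approximate identity of projections \cite{Zha}.

\item[(F4)] Let $p$ and $q$ be non-zero projections with the same $K_0$-class in an AF-algebra or Kirchberg algebra $\fC$. Then $p$ and $q$ are Murray--von Neumann equivalent. If both or neither of them is a unit for $\fC$, then they are unitarily equivalent in $\mathcal M(\fC)$.
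\end{itemize}
For AF-algebras, (F4) is cancellation in the unitization. For unital Kirchberg algebras, apply (F1) to $p,q$ and to $1-p,1-q$. In a stable algebra, equivalent projections are always unitarily equivalent.

\begin{defin}
Let each of $\fC$ and $\fD$ be a simple AF-algebra or a Kirchberg algebra in $\mathcal N$. An isomorphism $\alpha\colon H(\fC)\to H(\fD)$ is \emph{admissible} if
\begin{itemize}
\item[(1)] it is an order isomorphism on $K_0$ and maps the dimension range $\{[p]:p\in\fC\text{ a projection}\}$ onto that of $\fD$; and
\item[(2)] either both algebras are non-unital, or both are unital and $\alpha([1])=[1]$.
\end{itemize}
\end{defin}

The dimension range is the positive cone in the stable case, and is $\{x:0\leq x\leq[1]\}$ in the unital case. So if $\alpha$ is an order isomorphism on $K_0$, it is admissible whenever both algebras are stable, or both are unital and $\alpha([1])=[1]$.

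The next two theorems are the only classification results that we use.

\begin{thm}[Elliott, Kirchberg, Phillips]\label{t:simpleiso}
Every admissible isomorphism $\alpha\colon H(\fC)\to H(\fD)$ is induced by a $*$-isomorphism $\fC\to\fD$.
\end{thm}

Here the two algebras are of the same type, since $K_0^+=K_0$ exactly for the Kirchberg algebras. AF-algebras have torsion-free $K$-theory, so for them the statement is \cite{Ell}. For Kirchberg algebras, $\alpha$ comes from a $KK$-equivalence by \cite{RS,DL}, and this comes from a $*$-isomorphism by \cite{Phi00} or \cite[Theorem~C]{Gab24}.

\begin{thm}[Kirchberg, Phillips, Lin]\label{t:simpleuniq}
Let $\fD$ be a unital Kirchberg algebra in $\mathcal N$, and let $\fC$ be unital, purely infinite and simple. Two unital $*$-homomorphisms $\fD\to\fC$ that agree on $\uK$ are approximately unitarily equivalent.
\end{thm}

For separable $\fC$, see \cite{Lin} together with \cite{DL}, or \cite[Theorem~B]{BG}. In general, since $\uK(\fD)$ is countable, the two maps agree on $\uK$ as maps into some separable subalgebra of $\fC$. By (F2), this subalgebra can be taken purely infinite and simple.

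\section{Uniqueness Theorem}

In this section, we transfer Theorem~\ref{t:simpleuniq} to sequence algebras. This is needed only when the fiber at $\infty$ is purely infinite. Let $\fE_1,\fE_2,\dots$ be unital, purely infinite simple $C^{*}$-algebras.

\begin{lemma}\label{l:product}
The natural map $\uK(\ell^\infty(\{\fE_n\}))\to\prod_n\uK(\fE_n)$ is injective.
\end{lemma}

\begin{proof}
Put $\mathfrak L=\ell^\infty(\{\fE_n\})$. By \eqref{e:bock} and the five lemma, it suffices to show that $K_i(\mathfrak L)\to\prod_nK_i(\fE_n)$ is bijective for $i=0,1$. It is surjective by (F1).

Suppose $[p]-[q]$ is in the kernel, where $p$ and $q$ are projections in $\mathsf M_k(\mathfrak L)$. By (F1), $p_n\oplus1$ is equivalent to $q_n\oplus1$ for every $n$. Hence $p\oplus1$ is equivalent to $q\oplus1$, and $[p]=[q]$.

Suppose $[u]$ is in the kernel, where $u$ is a unitary in $\mathsf M_k(\mathfrak L)$. By (F1), there are self-adjoint $h_n\in\mathsf M_k(\fE_n)$ with $\|h_n\|\leq\pi$ and $\|u_n-e^{ih_n}\|\leq1$. Then $h=\{h_n\}$ lies in $\mathsf M_k(\mathfrak L)$ and $\|u-e^{ih}\|\leq1$, so $[u]=0$.
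\end{proof}

\begin{thm}\label{t:uniq}
Let $\fD$ be a unital Kirchberg algebra in $\mathcal N$. Two unital $*$-homomorphisms $\sigma,\tau\colon\fD\to q_\infty(\{\fE_n\})$ with $\uK(\sigma)=\uK(\tau)$ are approximately unitarily equivalent.
\end{thm}

\begin{proof}
Fix $d^1,\dots,d^r\in\fD$ and $\epsilon>0$, and choose lifts $a^j$ of $\sigma(d^j)$ and $b^j$ of $\tau(d^j)$. Let $T$ be the set of $n$ for which no unitary $w\in\fE_n$ satisfies $\max_j\|wa^j_nw^*-b^j_n\|<\epsilon$. It suffices to show that $T$ is finite.

If it is not, choose a free ultrafilter $\omega$ containing $T$. The ultraproduct $\prod_\omega\fE_n$ is a quotient of $q_\infty(\{\fE_n\})$, and it is purely infinite and simple by (F2). Apply Theorem~\ref{t:simpleuniq} in this quotient, and lift the resulting unitary. We get unitaries $w_n\in\fE_n$ with $\lim_\omega\max_j\|w_na^j_nw_n^*-b^j_n\|<\epsilon$, which contradicts $T\in\omega$.
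\end{proof}

\section{Existence Theorem}\label{s:existence}

In this section, we construct the sequence of unitaries that carries one algebra onto the other.

Let $\fA$ and $\fB$ be tight over $\Nt$, with every fiber an AF-algebra or a Kirchberg algebra in $\mathcal N$. Assume that $\fA(n)=\fB(n)=\fC_n$ for $n\in\N$, and that $S(\fA)=S(\fB)$. If $H=K_*$, assume also that $K_*(\fA(\infty))$ is torsion-free. Let $\theta\colon\fA(\infty)\to\fB(\infty)$ be a $*$-isomorphism such that, for $x\in H(\fA)$ and $y\in H(\fB)$,
\begin{equation}\label{e:match}
H(\theta)(x_\infty)=y_\infty\quad\Longrightarrow\quad x_n=y_n\text{ for almost all }n.
\end{equation}

Let $\mathcal U$ be the group of all sequences of unitaries $u_n\in\mathcal M(\fC_n)$. It acts by conjugation on $\ell^\infty(\{\fC_n\})$ and on $q_\infty(\{\fC_n\})$, and the latter algebra contains $\fA(\infty)$ and $\fB(\infty)$.

\begin{lemma}\label{l:fd}
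For each finite dimensional $C^{*}$-subalgebra $\fF\subseteq\fA(\infty)$, there is a $u\in\mathcal U$ with $udu^*=\theta(d)$ for all $d\in\fF$.
\end{lemma}

\begin{proof}
Lift the inclusion of $\fF$ and the map $\theta|_{\fF}$ to $*$-homomorphisms $\alpha=\{\alpha_n\}$ and $\beta=\{\beta_n\}$ from $\fF$ to $\ell^\infty(\{\fC_n\})$. By \eqref{e:preimage}, they take values in $\fA$ and $\fB$ respectively. Let $\{f^l_{ij}\}$ be matrix units for $\fF$, and put $p=\alpha(1_{\fF})$ and $q=\beta(1_{\fF})$. We claim that, for almost all $n$,
\begin{itemize}
\item[(a)] for each $l$, the projections $\alpha_n(f^l_{11})$ and $\beta_n(f^l_{11})$ are non-zero and have the same class in $K_0(\fC_n)$; and
\item[(b)] both or neither of $p_n$ and $q_n$ is a unit for $\fC_n$.
\end{itemize}
Statement (a) follows from \eqref{e:norm} and \eqref{e:match}. If $1_{\fF}$ is a unit for $\fA(\infty)$, then (b) is the assumption $S(\fA)=S(\fB)$. Otherwise $(a-pa)_\infty\neq0$ for some $a\in\fA$. Then \eqref{e:norm} shows that $p_n$ is a unit for only finitely many $n$, and the same argument applies to $q$. This proves the claim.

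Fix an $n$ satisfying (a) and (b). By (F4), there are partial isometries $v_l\in\fC_n$ with $v_l^*v_l=\alpha_n(f^l_{11})$ and $v_lv_l^*=\beta_n(f^l_{11})$, and a unitary $w\in\mathcal M(\fC_n)$ with $wp_nw^*=q_n$. Then
\[
u_n=w(1-p_n)+\sum_{l,i}\beta_n(f^l_{i1})\,v_l\,\alpha_n(f^l_{1i})
\]
is a unitary with $\Ad u_n\circ\alpha_n=\beta_n$. Put $u_n=1$ for the remaining $n$.
\end{proof}

\begin{lemma}\label{l:corner}
Suppose that $\fA(\infty)$ is a Kirchberg algebra, and let $e\in\fA(\infty)$ be a non-zero projection. For each finite set $\mathcal G\subseteq e\fA(\infty)e$ and each $\epsilon>0$, there is a $u\in\mathcal U$ with $\|udu^*-\theta(d)\|<\epsilon$ for all $d\in\mathcal G$.
\end{lemma}

\begin{proof}
For $v\in\mathcal U$, the assumptions of this section still hold if we replace $\fA$ by $v\fA v^*$ and $\theta$ by $\theta\circ\Ad v^*$, because $\Ad v_n$ acts trivially on $H(\fC_n)$. By Lemma~\ref{l:fd} with $\fF=\C e$, we may therefore assume that $\theta(e)=e$. Lift $e$ to a projection $p$, which lies in $\fA\cap\fB$ by \eqref{e:preimage}. Put $\fD=e\fA(\infty)e$ and $\fE_n=p_n\fC_np_n$. Then $\fD$ is a unital Kirchberg algebra in $\mathcal N$. The inclusion and the restriction of $\theta$ are unital $*$-homomorphisms
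\[
\sigma,\tau\colon\fD\to e\,q_\infty(\{\fC_n\})\,e=q_\infty(\{\fE_n\}).
\]

Lift a non-unitary isometry in $\fD$ to an element $s\in p\fA p$. By \eqref{e:norm}, we have $\|s_n^*s_n-p_n\|\to0$ and $\|s_ns_n^*-p_n\|\to1$. So for almost all $n$, the element $s_n$ is left invertible but not invertible in $\fE_n$. For these $n$, the algebra $\fE_n$ is not AF, and hence is a unital Kirchberg algebra. For the finitely many other $n$, we change $p_n$ to $0$ and omit $\fE_n$ from the sequence.

We show that $H(\sigma)=H(\tau)$. Let $z\in H(\fD)$. By Lemma~\ref{l:fibers}, there are $x\in H(p\fA p)$ and $y\in H(p\fB p)$ such that $x_\infty=z$ and $y_\infty$ is the image of $z$ under $\theta\colon\fD\to e\fB(\infty)e$. By \eqref{e:match}, $x_n$ and $y_n$ have the same image in $H(\fC_n)$ for almost all $n$. Since $\fE_n$ is a full corner of $\fC_n$, we get $x_n=y_n$ for these $n$. By Lemma~\ref{l:product}, the images of $x$ and $y$ in $H(\ell^\infty(\{\fE_n\}))$ then differ by an element of $\bigoplus_nH(\fE_n)$. So their images in $H(q_\infty(\{\fE_n\}))$ agree, that is, $H(\sigma)(z)=H(\tau)(z)$.

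If $H=K_*$, then $K_*(\fD)\cong K_*(\fA(\infty))$ is torsion-free. Thus $\uK(\sigma)=\uK(\tau)$ for either choice of $H$. By Theorem~\ref{t:uniq}, there is a unitary $w\in\ell^\infty(\{\fE_n\})$ with $\|\rho(w)d\rho(w)^*-\theta(d)\|<\epsilon$ for all $d\in\mathcal G$. Take $u=w+1-p$.
\end{proof}

\begin{thm}\label{t:existence}
There is a $u\in\mathcal U$ such that $udu^*=\theta(d)$ for all $d\in\fA(\infty)$. Moreover, $u\fA u^*=\fB$.
\end{thm}

\begin{proof}
The algebra $\fA(\infty)$ is the closure of an increasing union of finite dimensional subalgebras or, by (F3), of corners $e\fA(\infty)e$. Choose a dense sequence $d^1,d^2,\dots$ in this union, and lifts $a^j$ of $d^j$ and $b^j$ of $\theta(d^j)$. By Lemma~\ref{l:fd} or Lemma~\ref{l:corner}, there are $u^k\in\mathcal U$ and integers $N_1<N_2<\cdots$ such that
\[
\|u^k_na^j_n(u^k_n)^*-b^j_n\|<1/k\qquad\text{whenever }j\leq k\text{ and }n\geq N_k.
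\]
Put $u_n=u^k_n$ for $N_k\leq n<N_{k+1}$, and $u_n=1$ for $n<N_1$. Then $\|u_na^j_nu_n^*-b^j_n\|\to0$ for each $j$. So $\Ad u$ and $\theta$ agree on every $d^j$, and hence on $\fA(\infty)$. The last assertion follows from \eqref{e:preimage}.
\end{proof}

\section{Classification using ideal-related $K$-theory}

In this section, we deduce the classification theorem. Case (a) below is \cite[Theorem~5.2]{GR}, and case (b) is \cite[Theorem~7.1]{GR}.

\begin{thm}[Gabe--Ruiz]\label{t:class}
Let $\fA$ and $\fB$ be tight over $\Nt$, with every fiber an AF-algebra or a Kirchberg algebra in $\mathcal N$. Assume that either
\begin{itemize}
\item[(a)] $\gamma\colon\uK(\fA)\to\uK(\fB)$ is a $C(\Nt,\Lambda)$-isomorphism; or
\item[(b)] $\gamma\colon K_*(\fA)\to K_*(\fB)$ is a $C(\Nt,\Z)$-isomorphism and $K_*(\fA(\infty))$ is torsion-free.
\end{itemize}
Assume that $\gamma_n$ is an order isomorphism on $K_0$ for every $n\in\Nt$. Then $\gamma$ is induced by an $\Nt$-equivariant $*$-isomorphism $\phi\colon\fA\to\fB$ in each of the following cases:
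\begin{itemize}
\item[(1)] $\fA$ and $\fB$ are stable;
\item[(2)] $\fA$ and $\fB$ are unital and $\gamma([1_{\fA}])=[1_{\fB}]$.
\end{itemize}
\end{thm}

\begin{proof}
Let $H=\uK$ in case (a) and $H=K_*$ in case (b). In both (1) and (2), every $\gamma_n$ is admissible and $S(\fA)=S(\fB)$. We make no other use of (1) and (2).

By Theorem~\ref{t:simpleiso}, there are $*$-isomorphisms $\phi_n\colon\fA(n)\to\fB(n)$ with $H(\phi_n)=\gamma_n$ for all $n\in\Nt$. For $n\in\N$, identify $\fA(n)$ with $\fB(n)$ by $\phi_n$, so that $\gamma_n$ becomes the identity. Put $\theta=\phi_\infty$. If $H(\theta)(x_\infty)=y_\infty$, then $(\gamma(x)-y)_\infty=0$ by \eqref{e:gamma}, and Lemma~\ref{l:fibers} gives $x_n=\gamma(x)_n=y_n$ for almost all $n$. Thus \eqref{e:match} holds.

Theorem~\ref{t:existence} now provides a $*$-isomorphism $\phi=\Ad u\colon\fA\to\fB$. It induces $\Ad u_n$ on the fiber at $n\in\N$ and $\theta$ on the fiber at $\infty$. Hence $\phi$ is $\Nt$-equivariant, and $H(\phi)(x)_n=\gamma(x)_n$ for all $x\in H(\fA)$ and all $n\in\Nt$. By Lemma~\ref{l:fibers}, $H(\phi)=\gamma$.
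\end{proof}

\section{Non-stable classification and application to graph $C^{*}$-algebras}

In this section, we record what the same proof gives when the algebras are not assumed to be stable or unital.

\begin{corol}\label{c:general}
Let $\fA$ and $\fB$ be tight over $\Nt$, with every fiber an AF-algebra or a Kirchberg algebra in $\mathcal N$. Let $\gamma$ be as in \textup{(a)} or \textup{(b)} of Theorem~\ref{t:class}. Then $\gamma$ is induced by an $\Nt$-equivariant $*$-isomorphism if and only if $\gamma_n$ is admissible for every $n\in\Nt$ and $S(\fA)=S(\fB)$.
\end{corol}

\begin{proof}
The conditions are clearly necessary, and the proof of Theorem~\ref{t:class} shows that they are sufficient.
\end{proof}

The condition on $S$ cannot be omitted. For a non-zero projection $p\in\mathcal O_2$, let $\fA_p=\{f\in C(\Nt,\mathcal O_2):f(\infty)\in\C p\}$. By Lemma~\ref{l:fibers}, $\uK(\fA_p)$ is $\uK(\C)$ concentrated at $\infty$, for every $p$. The resulting isomorphisms are admissible in each fiber, but $\fA_p$ is unital only for $p=1$. For the $C^{*}$-algebras of countable graphs, however, the condition is automatic.

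\begin{thm}\label{t:graph}
Let $\fA$ and $\fB$ be graph $C^{*}$-algebras, tight over $\Nt$, and let $H$ be $K_*$ or $\uK$.
\begin{itemize}
\item[(1)] A module isomorphism $H(\fA\otimes\K)\to H(\fB\otimes\K)$ that is an order isomorphism on $K_0$ of every fiber is induced by an $\Nt$-equivariant $*$-isomorphism.
\item[(2)] A module isomorphism $\gamma\colon H(\fA)\to H(\fB)$ is induced by an $\Nt$-equivariant $*$-isomorphism if and only if $\gamma_n$ is admissible for every $n\in\Nt$.
\end{itemize}
\end{thm}

\begin{proof}
The circle is connected and $\Nt$ is totally disconnected, so the gauge action fixes every primitive ideal. Each fiber is therefore a simple graph $C^{*}$-algebra \cite{BHRS}, and so is an AF-algebra or a Kirchberg algebra in $\mathcal N$ \cite{DT}. The fiber at $\infty$ is AF by \cite[Section~4]{Gab13}, so its $K$-theory is torsion-free. Now (1), which is \cite[Theorem~7.2]{GR}, follows from Theorem~\ref{t:class}.

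By Corollary~\ref{c:general} and symmetry, (2) follows once we show that $S(\fA)$ is finite. We may assume that $\fA(\infty)$ is unital. Finite sums of vertex projections form an approximate identity for $\fA$. So the unit of $\fA(\infty)$ lifts to the sum $p$ of the vertex projections over some finite set $V$. If $p_n$ is a unit for $\fA(n)$, then the primitive ideal at $n$ contains the projections of all vertices outside $V$. A gauge-invariant ideal is determined by the set $W$ of vertices whose projections it does not contain, together with a subset of $W$ \cite[Theorem~3.6]{BHRS}. Only finitely many of these ideals have $W\subseteq V$, so $S(\fA)$ is finite.
\end{proof}

\end{document}
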